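\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\mathfrak{g}_{CM}}
\newcommand{\Gc}{G_{CM}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[The Taylor and skeleton isomorphisms]{A short proof of the Taylor
and skeleton isomorphisms on infinite-dimensional Heisenberg type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg group, heat kernel measure, Taylor map, skeleton,
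chaos expansion}

\begin{abstract}
We give short proofs of the Taylor, skeleton, and holomorphic chaos
theorems of Driver and Gordina for complex Heisenberg like groups over an
abstract Wiener space. The isometry comes from It\^o's product rule and
Parseval's identity on a circle. The density of cylinder polynomials comes
from the Leibniz rule. The proofs use neither the finite-dimensional
Taylor isomorphism theorem nor heat kernel or curvature estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proofs of the three main
theorems of Driver and Gordina \cite[Theorems 1.5, 1.8, 1.9]{DG}. These
describe the square integrable holomorphic functions on an
infinite-dimensional Heisenberg like group. We first state them, in their
original generality, and then compare the proofs given here with earlier
ones.

\subsection{Statements of the main results}

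\subsubsection{The groups and their heat kernel measures}

Let $(W,H,\mu)$ be a complex abstract Wiener space. Thus $W$ is a separable
complex Banach space, $\mu$ is a centered non-degenerate Gaussian measure
invariant under multiplication by $i$, and the complex Hilbert space
$H\subset W$ is its Cameron--Martin space. Let $\C$ be a finite-dimensional
complex Hilbert space, and let $\omega:W\times W\to\C$ be continuous,
bilinear and skew-symmetric. The formulas
\[
[(w,c),(w',c')]=(0,\omega(w,w')),\qquad x\cdot y=x+y+\tfrac12[x,y]
\]
make $W\times\C$ a Lie algebra $\g$ and a group $G$ with identity $\e=0$.
The Hilbert space $H\times\C$ is a subalgebra $\gc$ and a subgroup $\Gc$.

Let $b=(B,B_0)$ be the Brownian motion in $\g$ for which
$\operatorname{Re}\ell(b(t))$ has variance $\frac t2\|\ell\|_{\gc^*}^2$
for every $\ell\in\g^*$. Fix $T>0$. The \emph{heat kernel measure} $\nu_T$
is the law of $g(T)$, where
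\begin{equation}\label{e.g}
g(t):=b(t)+\frac12\int_0^t[b(s),db(s)].
\end{equation}

\begin{nota}
$\Proj(W)$ is the set of continuous finite rank maps $P:W\to H$ which
extend orthogonal projections of $H$. For such $P$, put
$G_P:=PW\times\C$ and $\pi_P(w,c):=(Pw,c)$. The construction above, with
$PW$ in place of both $W$ and $H$, gives the heat kernel measure $\nu_T^P$
on $G_P$.
\end{nota}

\subsubsection{The Taylor isomorphism theorem}

Write $\cH(\Gc)$ for the holomorphic functions on $\Gc$, that is, the
locally bounded functions which are entire on each complex affine line.
Such functions are Fr\'echet smooth, and their differentials are complex
linear and again holomorphic \cite[Chapters III and XXVI]{HP}. For
$h\in\gc$ let
\begin{equation}\label{e.field}
(\tilde hf)(x):=\frac{d}{dt}\Big|_0f(x\cdot th)
=f'(x)\big(h+\tfrac12[x,h]\big).
\end{equation}
Let $\mathbf T$ be the algebraic tensor algebra of $\gc$, let $J$ be its
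two-sided ideal generated by all $h\otimes k-k\otimes h-[h,k]$, and let
$J^0$ be the space of linear functionals on $\mathbf T$ which vanish on
$J$. Since $[\tilde h,\tilde k]=\widetilde{[h,k]}$, each $f\in\cH(\Gc)$
defines an element $\hat f\in J^0$ by
\[
\langle\hat f,1\rangle=f(\e),\qquad
\langle\hat f,h_1\otimes\dots\otimes h_n\rangle
=(\tilde h_1\cdots\tilde h_nf)(\e).
\]

\begin{df}
For $\alpha\in J^0$, let $\alpha_n$ be its restriction to
$\gc^{\otimes n}$. Let $\|\alpha_n\|\in[0,\infty]$ be the norm of this
functional with respect to the usual inner product on $\gc^{\otimes n}$
(the Hilbert--Schmidt norm). Set
\[
\|\alpha\|_T^2:=\sum_{n=0}^\infty\frac{T^n}{n!}\|\alpha_n\|^2,\qquad
\|f\|_{\cH_T^2(\Gc)}:=\sup_{P\in\Proj(W)}\|f|_{G_P}\|_{L^2(\nu_T^P)}.
\]
The spaces $J_T^0\subset J^0$ and $\cH_T^2(\Gc)\subset\cH(\Gc)$ consist of
the elements for which these quantities are finite.
\end{df}

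The \emph{non-commutative Fock space} $J_T^0$ is a Hilbert space, being
closed in a weighted direct sum of the duals $(\gc^{\otimes n})^*$.

\begin{thm}[The Taylor isomorphism]\label{t.taylor}
$\cH_T^2(\Gc)$ is a Hilbert space, and $\cT_Tf:=\hat f$ is a unitary map
of $\cH_T^2(\Gc)$ onto $J_T^0$.
\end{thm}

\subsubsection{The skeleton isomorphism theorem}

Let $\cP$ be the space of \emph{holomorphic cylinder polynomials}
$F\circ\pi_P$, where $P\in\Proj(W)$ and $F$ is a holomorphic polynomial on
$G_P$. By Proposition \ref{p.poly} below, $\cP\subset L^2(\nu_T)$. Its
closure is denoted by $\cH_T^2(G)$.

\begin{thm}[The skeleton isomorphism]\label{t.skeleton}
For $f\in\cH_T^2(G)$ and $h\in\Gc$, the integral
\[
(S_Tf)(h):=\int_Gf(h\cdot x)\,d\nu_T(x)
\]
converges absolutely and does not depend on the Borel version of $f$. The
map $S_T$ is unitary from $\cH_T^2(G)$ onto $\cH_T^2(\Gc)$.
\end{thm}

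\subsubsection{The holomorphic chaos expansion}

The last theorem inverts $\cT_TS_T$ by means of multiple It\^o integrals,
whose definition is recalled in Section \ref{s.ito}.

\begin{thm}[The holomorphic chaos expansion]\label{t.chaos}
Let $f\in\cH_T^2(G)$ and $\alpha=\cT_TS_Tf$. Then, with convergence in
$L^2$,
\begin{equation}\label{e.chaos}
f(g(T))=\sum_{n=0}^\infty\Big\langle\alpha,
\int_{0\le s_1\le\dots\le s_n\le T}
db(s_1)\otimes\dots\otimes db(s_n)\Big\rangle.
\end{equation}
\end{thm}

\subsection{Discussion}

For $\omega=0$ the Taylor isomorphism goes back to Fock, Segal and
Bargmann (see \cite{GMa} for the history), and the skeleton to Sugita
\cite{Su}. Driver and Gross \cite{DGr} proved the Taylor isomorphism for
simply connected finite-dimensional complex Lie groups. The
infinite-dimensional works closest to \cite{DG} are those of Cecil
\cite{Ce}, on path groups, and of Gordina and Melcher \cite{GM}, on the
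subelliptic version of the present setting. The latter follows the overall
plan of \cite{DG}. It avoids quasi-invariance by constructing a
restriction map in place of the integral $S_T$.

The proof in \cite{DG} has three substantial parts, which we replace as
follows.

\begin{enumerate}
\item \emph{The isometries.} These are deduced in \cite{DG} from the
Driver--Gross theorem, together with exponential moment bounds and the
convergence of finite-dimensional Brownian motions from \cite{DG08}. We
begin instead with the chaos expansion of a polynomial, proved directly on
$G$. Parseval's identity then gives the finite-dimensional isometry for
every entire function, with no growth estimate (Lemma \ref{l.iso}).

\item \emph{Density of cylinder polynomials.} Since $\pi_P$ need not be a
homomorphism, the left derivatives of $f\circ\pi_P$ contain remainder
tensors. These are constructed recursively and estimated in
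\cite[Section 7]{DG}. We need only the fact that a homogeneous polynomial
depends continuously on its coefficient tensor (Lemma \ref{l.leibniz}).

\item \emph{Boundedness of $f\mapsto(S_Tf)(h)$.} In \cite{DG} this rests
on the Ricci curvature bounds of \cite{DG08} and the integrated Harnack
inequalities of \cite{DG09}. We obtain it from the classical
Cameron--Martin formula, by completing the shift of $B$ in a short time
(Lemma \ref{l.shift}).
\end{enumerate}

Several ideas are borrowed. Iterating It\^o's formula to produce Taylor
coefficients appears in \cite{Dr}, \cite{DH} and \cite[Section 9]{DG}.
Complex dilations were used by Driver, Gross and Saloff-Coste \cite{DGS},
and then in \cite{DG}, to show that finite rank tensors are dense.
Eldredge, Gross and Saloff-Coste \cite{EGS} used them to decompose
holomorphic functions on stratified groups into orthogonal homogeneous
polynomials. Lemma \ref{l.series} is the argument of \cite{Dr} and
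\cite[Theorem 6.10]{DG}. The identity \eqref{e.leibniz} is a form of the
formula for left derivatives in \cite[Section 2.3]{GM}; the simplification
comes from reading its terms as bounded operators. The use of two
successive Cameron--Martin shifts comes from \cite[Theorem 5.2]{DG08} (see
also \cite{DM}), and a different curvature-free approach to
quasi-invariance is in \cite{DEM}. The final passages to the limit are as
in \cite[Sections 8 and 9]{DG}.

No result of these papers is assumed below. From probability we use It\^o's
isometry and product rule, the Burkholder--Davis--Gundy inequality
\cite[Chapter IV]{RY}, the finiteness of all moments of the norm of a
Gaussian vector, and the Cameron--Martin formula \cite[Chapter 2]{Bo}.

\section{Polynomials and Brownian motion}

This section fixes notation and proves the chaos expansion for
polynomials.

\subsection{Weights}

The restrictions of elements of $W^*$ are dense in $H^*$. By the
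Gram--Schmidt procedure, $H$ therefore has an orthonormal basis whose
coordinate functionals extend continuously to $W$.

\begin{nota}
Let $\{e_j\}$ be the union of such a basis with an orthonormal basis of
$\C$, and let $z_j\in\g^*$ be the coordinate functionals. Give vectors in
$H$ weight $1$ and vectors in $\C$ weight $2$, and grade $\mathbf T$ by
adding weights. For a word $\jj=(j_1,\dots,j_n)$, possibly empty, put
$|\jj|=n$ and $e_\jj=e_{j_1}\otimes\dots\otimes e_{j_n}$.
\end{nota}

If every $\alpha_n$ is continuous as an $n$-linear form, then
\begin{equation}\label{e.norm}
\|\alpha\|_T^2=\sum_\jj\frac{T^{|\jj|}}{|\jj|!}
|\langle\alpha,e_\jj\rangle|^2\in[0,\infty].
\end{equation}
This applies to $\alpha=\hat f$, because $\hat f_n$ is a mixed derivative
at $0$ of the smooth function $(x_1,\dots,x_n)\mapsto f(x_1\cdots x_n)$.

Again by Gram--Schmidt, any finitely many elements of $W^*$ factor through
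a common $P\in\Proj(W)$. So $\cP$ is the unital algebra generated by
$\g^*=W^*\oplus\C^*$. Giving $W^*$ weight $1$ and $\C^*$ weight $2$, we
have $\cP=\bigoplus_{m\ge0}\cP_m$, where
\[
p\circ\delta_\lambda=\lambda^mp\quad\text{for }p\in\cP_m,\qquad
\delta_\lambda(w,c):=(\lambda w,\lambda^2c).
\]
Put $\cP_m=0$ for $m<0$. If $e_j$ has weight $d$, the derivation
$\tilde e_j$ maps $\cP_m$ into $\cP_{m-d}$, as Eq.~\eqref{e.field} shows
on generators. Elements of $\cP_m$ vanish at $\e$ when $m\ne0$. Hence
\begin{equation}\label{e.weight}
\text{for }p\in\cP_m,\quad\langle\hat p,e_\jj\rangle=0
\text{ unless $e_\jj$ has weight }m.
\end{equation}

When $|\lambda|=1$, the map $\delta_\lambda$ is unitary on $\gc$, so
$\delta_\lambda b$ has the same law as $b$. It also preserves the bracket.
By Eq.~\eqref{e.g}, it follows that
\begin{equation}\label{e.inv}
\nu_T\text{ is invariant under $\delta_\lambda$ for }|\lambda|=1.
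\end{equation}

\subsection{Multiple It\^o integrals}\label{s.ito}

The processes $\beta_j:=z_j(b)$ are independent complex Brownian motions,
with
\begin{equation}\label{e.cov}
d\beta_j\,d\beta_k=0,\qquad d\beta_j\,d\bar\beta_k=\delta_{jk}\,dt.
\end{equation}
Integrals against $db$ are computed as usual from
$db=\sum_je_j\,d\beta_j$. Define $I_\emptyset=1$ and
$I_{\jj k}(t)=\int_0^tI_\jj\,d\beta_k$. By It\^o's isometry and induction,
the variables $I_\jj(t)$ are orthogonal and
$\E|I_\jj(t)|^2=t^{|\jj|}/|\jj|!$. So by Eq.~\eqref{e.norm},
\[
\mathcal I_t(\alpha):=\sum_\jj\langle\alpha,e_\jj\rangle I_\jj(t)
\]
is an isometry of $J_t^0$ into $L^2$. The right side of
Eq.~\eqref{e.chaos} means $\mathcal I_T(\alpha)$, with words grouped by
length. As in \cite[Section 9]{DG}, its $n$th term is thus the $L^2$ limit
of the iterated integrals of finite-dimensional projections of $b$.

\begin{prop}\label{p.poly}
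If $p\in\cP$ and $t>0$, then $\hat p\in J_t^0$ and
$p(g(t))=\mathcal I_t(\hat p)$. In particular,
\[
\|p\|_{L^2(\nu_t)}=\|\hat p\|_t<\infty\qquad\text{and}\qquad
\int_Gp\,d\nu_t=p(\e).
\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{e.ito}
p(g(t))=p(\e)+\sum_k\int_0^t(\tilde e_kp)(g(s))\,d\beta_k(s).
\end{equation}
The $\C$-valued integral in Eq.~\eqref{e.g} has quadratic variation at
most a constant times $\int_0^t\|B(s)\|_W^2\,ds$. Gaussian moments and the
Burkholder--Davis--Gundy inequality therefore give
$\sup_{s\le t}\E\|g(s)\|_\g^r<\infty$ for all $1\le r<\infty$. Also,
$\sum_k|\tilde e_kp(x)|^2$ is the squared norm of the functional
$h\mapsto p'(x)(h+\frac12[x,h])$ on $\gc$, so it grows at most
polynomially in $\|x\|_\g$. Thus the right side of Eq.~\eqref{e.ito} is a
square integrable martingale for each $p\in\cP$.

For $p\in\g^*$, Eq.~\eqref{e.ito} is just Eq.~\eqref{e.g}, because
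$[g(s),\cdot\,]=[b(s),\cdot\,]$. If it holds for $p$ and $q$, then it holds
for $pq$ by It\^o's product rule, in which the covariation term vanishes
by Eq.~\eqref{e.cov}. It therefore holds on $\cP$.

We now prove the proposition for $p\in\cP_m$ by induction on $m$, the case
of constants being clear. Each $\tilde e_kp$ has smaller weight, so
\[
(\tilde e_kp)(g(s))=\sum_\jj\langle\hat p,e_{\jj k}\rangle I_\jj(s).
\]
This series converges in $L^2$ uniformly for $s\le t$, since
$\E|I_\jj(s)|^2\le\E|I_\jj(t)|^2$. We may thus integrate it term by term in
Eq.~\eqref{e.ito}, which gives
$p(g(t))=\sum_\jj\langle\hat p,e_\jj\rangle I_\jj(t)$. The terms are
orthogonal, so $\|\hat p\|_t^2=\E|p(g(t))|^2<\infty$.
\end{proof}

\section{The Taylor isomorphism theorem}

The first lemma is the special case of the Driver--Gross isometry that we
need. The second recovers a function from its Taylor coefficients.

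\begin{lem}\label{l.iso}
If $\dim W<\infty$, then $\|f\|_{L^2(\nu_T)}=\|\hat f\|_T$ for every entire
function $f$ on $G$, the value $\infty$ being allowed.
\end{lem}

\begin{proof}
Group the power series of $f$ by weight: $f=\sum_mf_m$ with $f_m\in\cP_m$.
The series may be differentiated term by term, so Eqs.~\eqref{e.norm} and
\eqref{e.weight} give $\|\hat f\|_T^2=\sum_m\|\widehat{f_m}\|_T^2$.
Parseval's identity for
$f(\delta_{e^{i\theta}}x)=\sum_me^{im\theta}f_m(x)$ reads
\[
\frac1{2\pi}\int_0^{2\pi}|f(\delta_{e^{i\theta}}x)|^2\,d\theta
=\sum_m|f_m(x)|^2.
\]
Integrate this against $\nu_T$. By Tonelli's theorem, Eq.~\eqref{e.inv}
and Proposition \ref{p.poly},
\[
\|f\|_{L^2(\nu_T)}^2=\sum_m\|f_m\|_{L^2(\nu_T)}^2
=\sum_m\|\widehat{f_m}\|_T^2=\|\hat f\|_T^2.\qedhere
\]
\end{proof}

\begin{lem}\label{l.series}
For $f\in\cH(\Gc)$ and $x\in\Gc$,
\begin{equation}\label{e.series}
f(x)=\sum_{n=0}^\infty\frac1{n!}\langle\hat f,x^{\otimes n}\rangle
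\qquad\text{and}\qquad
|f(x)|\le\|\hat f\|_T\,e^{\|x\|_{\gc}^2/2T}.
\end{equation}
Every $\alpha\in J_T^0$ equals $\hat f$ for some $f\in\cH(\Gc)$.
\end{lem}

\begin{proof}
Since $\lambda\mapsto\lambda x$ is a one-parameter subgroup, the $n$th
derivative at $0$ of the entire function $\lambda\mapsto f(\lambda x)$ is
$(\tilde x^nf)(\e)$. This gives the series. The bound follows from the
Cauchy--Schwarz inequality in the form
\[
\sum_n\frac{R^n}{n!}\|\alpha_n\|\le\|\alpha\|_T\,e^{R^2/2T}.
\]

For $\alpha\in J_T^0$, the same inequality shows that
$f(x):=\sum_n\langle\alpha,x^{\otimes n}\rangle/n!$ converges uniformly on
bounded sets, so $f$ is holomorphic. Comparing coefficients of $\lambda^n$
in $f(\lambda x)$, we see that $\gamma:=\hat f-\alpha\in J^0$ vanishes on
every $x^{\otimes n}$. In particular $\gamma_0=0$. If $\gamma_{n-1}=0$,
then $\gamma(J)=0$ shows that $\gamma_n$ is unchanged when adjacent factors
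are swapped. A symmetric form which vanishes on the diagonal is zero, so
$\gamma_n=0$. By induction, $\hat f=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.taylor}]
Let $f\in\cH(\Gc)$. Since $G_P$ is a subgroup, the Taylor coefficients of
$f|_{G_P}$ are the restrictions of the $\hat f_n$ to
$(PW\times\C)^{\otimes n}$. Lemma \ref{l.iso}, applied to $G_P$, gives
$\|f|_{G_P}\|_{L^2(\nu_T^P)}\le\|\hat f\|_T$. If $PW$ is spanned by some of
the $e_j$, the square of the left side is the part of the sum
\eqref{e.norm} for $\hat f$ in which only basis vectors in $PW\times\C$
occur. These parts exhaust the sum, so
\begin{equation}\label{e.isometry}
\|f\|_{\cH_T^2(\Gc)}=\|\hat f\|_T\qquad\text{for all }f\in\cH(\Gc).
\end{equation}
By Lemma \ref{l.series}, $\cT_T$ is therefore a norm preserving linear
bijection onto the Hilbert space $J_T^0$.
\end{proof}

\section{The density theorem}

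The surjectivity of the skeleton map depends on the following result.

\begin{thm}\label{t.density}
$\cP_{CM}:=\{p|_{\Gc}:p\in\cP\}$ is dense in $\cH_T^2(\Gc)$.
\end{thm}

Its proof needs one estimate. For a bounded functional
$a\in(\gc^{\otimes n})^*$, put $u_a(x):=\langle a,x^{\otimes n}\rangle$.

\begin{lem}\label{l.leibniz}
There is $K<\infty$ such that
$\|\widehat{u_a}\|_T\le K^ne^{Tn^2/2}\|a\|$ for all $n\ge1$ and
$a\in(\gc^{\otimes n})^*$.
\end{lem}

\begin{proof}
Let $\iota:\Gc\to\gc$ be the identity map. Its Taylor coefficients are the
operators $\Lambda_r:\gc^{\otimes r}\to\gc$ given by
\[
\Lambda_r(h_1\otimes\dots\otimes h_r)
:=(\tilde h_1\cdots\tilde h_r\iota)(\e).
\]
By Eq.~\eqref{e.field}, $\tilde h_2\iota(x)=h_2+\frac12[x,h_2]$, and
$\tilde h_1\tilde h_2\iota$ is the constant $\frac12[h_1,h_2]$. So
$\Lambda_1$ is the identity, $\Lambda_2$ is half the bracket, and
$\Lambda_r=0$ for $r\ne1,2$. The operator $\Lambda_2$ takes values in the
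finite-dimensional space $\C$, and $\ell\circ\Lambda_2=\hat\ell_2$ is
bounded for each $\ell\in\C^*$ by Proposition \ref{p.poly}. Hence
$K:=\max_r\|\Lambda_r\|$ is finite.

Apply the Leibniz rule to
$u_a=\langle a,\iota\otimes\dots\otimes\iota\rangle$. Each of $k$
derivatives falls on one of the $n$ factors, so
\begin{equation}\label{e.leibniz}
(\widehat{u_a})_k=\sum_{S}
a\circ(\Lambda_{|S_1|}\otimes\dots\otimes\Lambda_{|S_n|})\circ U_S.
\end{equation}
Here $S=(S_1,\dots,S_n)$ runs over the $n^k$ ordered partitions of
$\{1,\dots,k\}$ into possibly empty sets. The isometry $U_S$ permutes the
tensor factors, listing those in $S_1$ in increasing order, then those in
$S_2$, and so on. Each term has norm at most $K^n\|a\|$. Therefore
\[
\|\widehat{u_a}\|_T^2\le K^{2n}\|a\|^2\sum_k\frac{T^kn^{2k}}{k!}
=K^{2n}e^{Tn^2}\|a\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.density}]
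By Proposition \ref{p.poly} and Eq.~\eqref{e.isometry}, $\cP_{CM}$ lies in
$\cH_T^2(\Gc)$. By Lemma \ref{l.leibniz} and Eq.~\eqref{e.isometry},
$a\mapsto u_a$ is a bounded map of $(\gc^{\otimes n})^*$ into the same
space. It sends the orthonormal basis
$\{z_{j_1}\otimes\dots\otimes z_{j_n}\}$ to the monomials
$z_{j_1}\cdots z_{j_n}$. So every $u_a$ is in the closure of $\cP_{CM}$.

Let $Q_m$ be the projection of $\mathbf T$ onto its part of weight $m$. The
ideal $J$ is generated by the homogeneous elements
$h\otimes k-k\otimes h-[h,k]$ with $h,k\in H\cup\C$, so $Q_mJ\subset J$.
On $\gc^{\otimes n}$, the $Q_m$ with $n\le m\le2n$ are orthogonal
projections whose sum is the identity, and the other $Q_m$ vanish. Hence
each $\alpha\in J_T^0$ is the orthogonal sum in $J_T^0$ of the functionals
$\alpha\circ Q_m$. Since $(\alpha\circ Q_m)_n=0$ for $n>m$,
Eq.~\eqref{e.series} expresses $\cT_T^{-1}(\alpha\circ Q_m)$ as a finite
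sum of functions $u_a$. Thus $\cT_T^{-1}\alpha$ is in the closure of
$\cP_{CM}$.
\end{proof}

\section{The skeleton isomorphism}

We first show that the integral defining $S_T$ is continuous on
$L^2(\nu_T)$. Recall the Cameron--Martin formula: if $\xi$ is a centered
Gaussian vector in a separable Banach space and $k$ has Cameron--Martin
norm $\sigma<\infty$, then the laws of $\xi+k$ and $\xi$ are equivalent,
and
\[
\E\,\Phi(\xi+k)=\E[\Phi(\xi)Z]\qquad\text{for all Borel }\Phi\ge0.
\]
Here $Z$ is a function of $\xi$, and $\log Z$ is normal with mean
$-\sigma^2/2$ and variance $\sigma^2$. In particular
$\E Z^4=e^{6\sigma^2}$.

\begin{lem}\label{l.shift}
For each $h\in\Gc$ there is $C_h<\infty$ such that
\[
\int_GF(h\cdot x)\,d\nu_T(x)\le C_h\|F\|_{L^2(\nu_T)}
\qquad\text{for all Borel }F\ge0.
\]
\end{lem}

\begin{proof}
Regard $M(B):=\frac12\int_0^T\omega(B,dB)$ as a Borel function of the path
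$B$, defined as an almost sure limit of Riemann sums. Then
\[
g(T)=\Psi(B,B_0(T)),\qquad\text{where }\Psi(B,y):=(B(T),\,y+M(B)).
\]
Write $h=(A,c)$. For $0<\varepsilon\le T$, to be chosen below, put
\[
\varphi(t):=\min(t/\varepsilon,1),\qquad B':=B+\varphi A,\qquad
X:=\int_0^TB\,d\varphi=\frac1\varepsilon\int_0^\varepsilon B(t)\,dt.
\]
The laws of $B$ and $B'$ are equivalent, so the same Riemann sums compute
$M(B')$. Using $\omega(A,A)=0$ and $\int_0^T\varphi\,dB=B(T)-X$, we find
\begin{align*}
M(B')&=M(B)+\tfrac12\omega(A,B(T)-X)+\tfrac12\omega(X,A)\\
&=M(B)+\tfrac12\omega(A,B(T))-\omega(A,X).
\end{align*}
Let $Y(B):=c+\omega(A,X)$. Replacing $B$ by $B'$ adds a multiple of $A$ to
$X$, so $Y(B')=Y(B)$. The last display now says that
\[
h\cdot g(T)=\Psi\big(B',\,B_0(T)+Y(B')\big).
\]

Since $B$ and $B_0(T)$ are independent, we may apply the Cameron--Martin
formula first to $B$ with $B_0(T)$ fixed, and then to $B_0(T)$ with $B$
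fixed. The two shifts are $\varphi A$ and $Y(B)$, with
$\sigma^2=2\|A\|_H^2/\varepsilon$ and $\sigma^2=2\|Y(B)\|^2/T$
respectively. Calling the densities $Z_1$ and $Z_2$, we obtain
\[
\E F(h\cdot g(T))=\E[F(g(T))Z_1Z_2]
\le\|F\|_{L^2(\nu_T)}\|Z_1\|_{L^4}\|Z_2\|_{L^4}.
\]
The norm $\|Z_1\|_{L^4}$ is finite for every $\varepsilon$. Since $X$ has
the law of $\sqrt{\varepsilon/3}\,B(1)$,
\[
\E Z_2^4=\E\,e^{12\|Y(B)\|^2/T}
\le e^{24\|c\|^2/T}\,\E\,e^{8\varepsilon\|\omega(A,B(1))\|^2/T}.
\]
This is finite for small $\varepsilon$, because $\omega(A,B(1))$ is a
finite-dimensional Gaussian vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.skeleton}]
By Proposition \ref{p.poly} and Eq.~\eqref{e.isometry}, the map
$p\mapsto p|_{\Gc}$ is an isometry from $\cP\subset L^2(\nu_T)$ into
$\cH_T^2(\Gc)$. Its range is dense by Theorem \ref{t.density}. It
therefore extends to a unitary map $R:\cH_T^2(G)\to\cH_T^2(\Gc)$.

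Fix $h\in\Gc$. By Lemma \ref{l.shift}, the integral $(S_Tf)(h)$ converges
absolutely, depends only on the class of $f$, and is continuous in
$f\in L^2(\nu_T)$. By Eq.~\eqref{e.series}, $(Rf)(h)$ is also continuous
in $f$. If $p\in\cP$, then $x\mapsto p(h\cdot x)$ belongs to $\cP$, since
left translation is continuous and affine. So Proposition \ref{p.poly}
gives $(S_Tp)(h)=p(h)=(Rp)(h)$. By continuity, $S_T=R$ on $\cH_T^2(G)$.
\end{proof}

\section{The holomorphic chaos expansion}

It remains to extend Proposition \ref{p.poly} to the closure of $\cP$.

\begin{proof}[Proof of Theorem \ref{t.chaos}]
The maps $f\mapsto f(g(T))$ and $f\mapsto\mathcal I_T(\cT_TS_Tf)$ are both
isometries of $\cH_T^2(G)$ into $L^2$. They agree on the dense subspace
$\cP$ by Proposition \ref{p.poly}, since $\cT_TS_Tp=\hat p$. Hence they are
equal.
\end{proof}

\section{Further consequences and questions}

Driver and Gordina ask whether holomorphic cylinder functions and cylinder
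polynomials have the same closure in $L^r(\nu_T)$. They also ask whether
$S_T$ acts by restriction on square integrable holomorphic cylinder
functions \cite[Remark 5.13 and Section 10]{DG}. Both answers are yes:
given Eq.~\eqref{e.inv}, the finite-dimensional argument of
\cite[Theorem 4.2]{EGS} applies. The proofs above do not depend on this.

\begin{prop}
Let $1\le r<\infty$, and let $f=F\circ\pi_P\in L^r(\nu_T)$ with $F$ entire
on $G_P$. Then $f$ is in the $L^r(\nu_T)$-closure of $\cP$. If $r=2$, then
$S_Tf=f|_{\Gc}$.
\end{prop}

\begin{proof}
Expanding $F$ by weight gives $f(\delta_\lambda x)=\sum_m\lambda^mf_m(x)$
with $f_m\in\cP_m$. By Eq.~\eqref{e.inv} and the density of bounded
continuous functions, $\theta\mapsto f\circ\delta_{e^{i\theta}}$ is
continuous into $L^r(\nu_T)$. Its Fej\'er means at $\theta=0$ are the
polynomials $p_N=\sum_{m<N}(1-m/N)f_m$. So $p_N\to f$ both in $L^r(\nu_T)$
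and pointwise. For $r=2$ and $h\in\Gc$, Lemma \ref{l.shift} gives
$(S_Tf)(h)=\lim_Np_N(h)=f(h)$.
\end{proof}

We have not addressed the other problems in \cite[Section 10]{DG}. They
concern infinite-dimensional centers, groups of higher step, and a
description of $\cH_T^2(G)$ by weak Cauchy--Riemann equations.

\begin{thebibliography}{99}

\bibitem{Bo} V.~I. Bogachev, \emph{Gaussian measures}, Math. Surveys
Monogr. 62, Amer. Math. Soc., 1998.

\bibitem{Ce} M.~Cecil, \emph{The Taylor map on complex path groups},
J. Funct. Anal. \textbf{254} (2008), 318--367.

\bibitem{DM} D.~Dobbs and T.~Melcher, \emph{Smoothness of heat kernel
measures on infinite-dimensional Heisenberg-like groups}, J. Funct. Anal.
\textbf{264} (2013); arXiv:1209.5112.

\bibitem{Dr} B.~K. Driver, \emph{On the Kakutani--It\^o--Segal--Gross and
Segal--Bargmann--Hall isomorphisms}, J. Funct. Anal. \textbf{133} (1995),
69--128.

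\bibitem{DEM} B.~K. Driver, N.~Eldredge and T.~Melcher, \emph{Hypoelliptic
heat kernels on infinite-dimensional Heisenberg groups}, Trans. Amer. Math.
Soc. \textbf{368} (2016); arXiv:1310.8010.

\bibitem{DG08} B.~K. Driver and M.~Gordina, \emph{Heat kernel analysis on
infinite-dimensional Heisenberg groups}, J. Funct. Anal. \textbf{255}
(2008), 2395--2461; arXiv:0805.1650.

\bibitem{DG09} B.~K. Driver and M.~Gordina, \emph{Integrated Harnack
inequalities on Lie groups}, J. Differential Geom. \textbf{83} (2009),
501--550.

\bibitem{DG} B.~K. Driver and M.~Gordina, \emph{Square integrable
holomorphic functions on infinite-dimensional Heisenberg type groups},
Probab. Theory Related Fields \textbf{147} (2010), 481--528. Numbering
refers to arXiv:0809.4979.

\bibitem{DGr} B.~K. Driver and L.~Gross, \emph{Hilbert spaces of
holomorphic functions on complex Lie groups}, in: New trends in stochastic
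analysis, World Scientific, 1997, 76--106.

\bibitem{DGS} B.~K. Driver, L.~Gross and L.~Saloff-Coste,
\emph{Surjectivity of the Taylor map for complex nilpotent Lie groups},
Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 177--195.

\bibitem{DH} B.~K. Driver and B.~C. Hall, \emph{Yang--Mills theory and the
Segal--Bargmann transform}, Comm. Math. Phys. \textbf{201} (1999),
249--290.

\bibitem{EGS} N.~Eldredge, L.~Gross and L.~Saloff-Coste, \emph{Strong
hypercontractivity and logarithmic Sobolev inequalities on stratified
complex Lie groups}, Trans. Amer. Math. Soc. \textbf{370} (2018);
arXiv:1510.05151.

\bibitem{GM} M.~Gordina and T.~Melcher, \emph{A subelliptic Taylor
isomorphism on infinite-dimensional Heisenberg groups}, Probab. Theory
Related Fields \textbf{155} (2013); arXiv:1106.1970.

\bibitem{GMa} L.~Gross and P.~Malliavin, \emph{Hall's transform and the
Segal--Bargmann map}, in: It\^o's stochastic calculus and probability
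theory, Springer, 1996, 73--116.

\bibitem{HP} E.~Hille and R.~S. Phillips, \emph{Functional analysis and
semi-groups}, revised ed., Amer. Math. Soc. Colloq. Publ. 31, 1957.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian
motion}, 3rd ed., Springer, 1999.

\bibitem{Su} H.~Sugita, \emph{Properties of holomorphic Wiener
functions---skeleton, contraction, and local Taylor expansion}, Probab.
Theory Related Fields \textbf{100} (1994), 117--130.

\end{thebibliography}
\end{document}
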